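\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[A short proof of the one-swap identity]{A short proof of the one-swap
identity for ratios of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey and Keating showed, on the Generalized Riemann Hypothesis, that the main
terms predicted by the $\delta$-method for correlations of the coefficients of
ratios of zeta-functions add up to the one-swap terms of the ratios conjecture.
We give a short proof. A one-swap term is a bilinear form in greatest common
divisors. When this form is diagonalised as in Selberg's sieve, its $q$th term
is the contribution of the modulus $q$ to the $\delta$-method. No Gauss sums
appear and no Euler factors are compared. We also supply a translation of the
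shifts that is missing from the original statement.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $A,B,C,D$ are finite sets of complex numbers, called shifts. Every
shift has real part less than $1/4$ and modulus less than a fixed
$\epsilon<1/2$, and the shifts in $C$ and $D$ have positive real part. Write
$$
\mathcal I_{A,C}(s)=\frac{\prod_{\alpha\in A}\zeta(s+\alpha)}
{\prod_{\gamma\in C}\zeta(s+\gamma)}=\sum_{n=1}^\infty\frac{I_{A,C}(n)}{n^s},
\qquad
\mathcal B_{A,B,C,D}(s)=\sum_{n=1}^\infty\frac{I_{A,C}(n)I_{B,D}(n)}{n^s}.
$$
These series converge for large $\Re s$, and elsewhere they stand for their
meromorphic continuations. The ratios conjecture concerns the mean value
$$
\mathcal R_{A,B,C,D}(T)=\int_0^\infty\psi\Big(\frac tT\Big)\,
\mathcal I_{A,C}(\tfrac12+it)\,\mathcal I_{B,D}(\tfrac12-it)\,dt,
$$
where $\psi$ is smooth with compact support in $(0,\infty)$. For a set $U$ put
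$U^-=\{-x:x\in U\}$ and $U_s=\{x+s:x\in U\}$. We use $-$ and $+$ for removing
and adjoining elements.

\begin{conjecture}[\cite{CFZ}]
Up to an error $O(T^{1-\eta})$ with $\eta>0$, the mean value
$\mathcal R_{A,B,C,D}(T)$ equals
$$
\int_0^\infty\psi\Big(\frac tT\Big)
\sum_{\substack{U\subset A,\ V\subset B\\|U|=|V|}}
\Big(\frac t{2\pi}\Big)^{-\sum_{\alpha\in U}\alpha-\sum_{\beta\in V}\beta}
\mathcal B_{A-U+V^-,B-V+U^-,C,D}(1)\,dt.
$$
\end{conjecture}

The terms with $|U|=|V|=1$ are called one-swap terms. Conrey and Keating
\cite{CK} traced them to the correlations of $I_{A,C}(n)$ with $I_{B,D}(n+h)$.
Summing over $h$ the main terms that the $\delta$-method \cite{DFI} predicts
for these correlations, they arrived at
\begin{multline}\label{eq:C}
\mathcal C_{A,B,C,D}(s)=\sum_{q=1}^\infty\frac1{(2\pi i)^2}
\int_{|w-1|=\epsilon}\int_{|z-1|=\epsilon}
\chi(w+z-s-1)\sum_{h=1}^\infty\frac{r_q(h)}{h^{s+2-w-z}}\\
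\times\sum_{m=1}^\infty\frac{I_{A,C}(m)e(m/q)}{m^w}
\sum_{n=1}^\infty\frac{I_{B,D}(n)e(n/q)}{n^z}\,dz\,dw.
\end{multline}
Here $e(x)=e^{2\pi ix}$, $r_q(h)$ is Ramanujan's sum,
$\chi(s)=\zeta(s)/\zeta(1-s)$, and the sums over $m$ and $n$ are continued
meromorphically. In \cite{CK} the sum over $q$ is displayed inside the
integrals and is then integrated term by term. We have written it in the order
in which it is evaluated. The main theorem of \cite{CK} is the following.

\begin{theorem}\label{thm:main}
Assume the Generalized Riemann Hypothesis (GRH). Then
\begin{equation}\label{eq:main}
\mathcal C_{A,B,C,D}(s)=
\sum_{\substack{U\subset A,\ V\subset B\\|U|=|V|=1}}
\mathcal B_{A-U+(V_s)^-,\,B-V+(U_s)^-,\,C,D}(s+1).
\end{equation}
More precisely, if $\Re s\ge2$ and all shifts have real part greater than
$-1/4$, then the sum over $q$ in \eqref{eq:C} converges absolutely to the right
side. Both sides continue meromorphically, in $s$ and the shifts, to
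$\Re s\ge0$ and all the shifts allowed above, and the identity holds there too.
\end{theorem}

Since $I_{A_s,C_s}(n)=n^{-s}I_{A,C}(n)$, the summands in \eqref{eq:main} are
exactly the one-swap values of $\mathcal B$ in the conjecture for
$\mathcal R_{A_s,B,C_s,D}$.

In \cite[Theorem 1]{CK} the right side is printed with $U^-,V^-$ in place of
$(U_s)^-,(V_s)^-$. The two versions agree at $s=0$, which is where the Euler
factors are compared in \cite{CK}. For general $s$ the translation is
necessary. For instance, if $A=\{\alpha\}$, $B=\{\beta\}$ and $C=D=\emptyset$,
then only $q=1$ contributes to \eqref{eq:C}, and it gives
$\zeta(1-\alpha-\beta-s)$, whereas the printed formula gives
$\zeta(1-\alpha-\beta+s)$. The translation is present in the corresponding
formulas for moments in \cite{CK5,HN}.

Our proof matches the residue at $(w,z)=(1-\alpha,1-\beta)$ with the term
$U=\{\alpha\}$, $V=\{\beta\}$. So a factor $(t/2\pi)^{w+z-2}$ inserted in
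\eqref{eq:C} just multiplies that term by $(t/2\pi)^{-\alpha-\beta}$. This is
the form used in \cite[Section 3]{CK} to derive a mean value formula for
truncated ratios from a conjecture on correlations. We do not revisit that
application.

The proof in \cite{CK} expands $e(m/q)$ by means of Gauss sums, simplifies the
resulting double divisor sum at prime powers by a recursion, and matches the
Euler factors of the two sides through a telescoping identity for power series.
It extends the case of singletons \cite{CKp} and the case of moments
\cite{CK3}. Local calculations of the same kind are carried further in
\cite{CK5,BC}, and Hamieh and Ng \cite{HN} treat the case of moments with error
terms. We avoid these calculations by showing that the two sides of
\eqref{eq:main} are the same series over $q$.

The ingredients are classical. Lemma~\ref{lem:res} is a version, for residues,
of Wintner's formula \cite{W} for Ramanujan coefficients. Lemma~\ref{lem:id} is
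the diagonalisation used in Selberg's sieve \cite{S}. The bilinear form in it
is familiar from the twisted second moment of $\zeta$ \cite{BCH}, and when
$A,B,C,D$ are singletons it is identified with $\mathcal B$ in
\cite[Section 3.2]{Y}. Our contribution is the observation that the index in
Selberg's diagonalisation is the modulus in \eqref{eq:C}.

\section{Approach via the swap terms}

Until Section~\ref{sec:cont} we suppose that $\Re s\ge2$ and that all shifts
have real part greater than $-1/4$. Given $\alpha\in A$ and $\beta\in B$, put
$$
A'=A-\{\alpha\},\qquad B'=B-\{\beta\},\qquad f=I_{A',C},\qquad g=I_{B',D}.
$$
By the divisor bound, $f(n),g(n)\ll n^\theta$ for some $\theta<1/4$. Define
$$
F_q(w)=\sum_{\substack{m\ge1\\q\mid m}}\frac{f(m)}{m^w},\qquad
G_q(z)=\sum_{\substack{n\ge1\\q\mid n}}\frac{g(n)}{n^z},\qquad
J_v(q)=\sum_{d\mid q}\mu(q/d)\,d^v.
$$
The dependence of $F_q$ on $\alpha$ and of $G_q$ on $\beta$ is left implicit.

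The sequences $a_m=f(m)m^{-\beta-s}$ and $b_n=g(n)n^{-\alpha-s}$ are absolutely
summable, and
$$
I_{A'+\{-\beta-s\},C}(k)=k^{\beta+s}\sum_{m\mid k}a_m,\qquad
I_{B'+\{-\alpha-s\},D}(k)=k^{\alpha+s}\sum_{n\mid k}b_n.
$$
Let $\Re u$ be large and put $v=1-\alpha-\beta-s+u$. Multiply the last two
formulas, divide by $k^{s+1+u}$ and sum over $k$. Lemma~\ref{lem:id} below
gives
\begin{multline}\label{eq:B}
\mathcal B_{A'+\{-\beta-s\},\,B'+\{-\alpha-s\},\,C,D}(s+1+u)\\
=\zeta(v)\sum_{q=1}^\infty J_v(q)\,F_q(1-\alpha+u)\,G_q(1-\beta+u).
\end{multline}

\section{Approach via the correlations}

\begin{lemma}\label{lem:res}
Assume GRH. The series $\sum_m I_{A,C}(m)e(m/q)m^{-w}$ continues
holomorphically to $\Re w>1/2$, apart from at most simple poles at the points
$1-\alpha$ with $\alpha\in A$. The residue at $1-\alpha$ is $F_q(1-\alpha)$.
\end{lemma}

\begin{proof}
For $1\le c\le q$ let
$$
Z_c(w)=\sum_{n\equiv c\bmod q}n^{-w},\qquad
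M_c(w)=\sum_{n\equiv c\bmod q}\mu(n)n^{-w}.
$$
The function $Z_c$ is $q^{-w}$ times a Hurwitz zeta-function, so its only
singularity is a simple pole at $1$ with residue $1/q$. On taking the factor
$d=(c,q)$ out of $n$, we see that $M_c$ is $\mu(d)d^{-w}$ times a linear
combination of reciprocals of Dirichlet $L$-functions modulo $q$. On GRH it is
holomorphic for $\Re w>1/2$.

Write out the convolution defining $I_{A,C}$ and sort each variable into
classes modulo $q$. This expresses any twist of $\mathcal I_{A,C}(w)$ by a
function of period $q$ as a polynomial in the $Z_c(w+\alpha)$, $\alpha\in A$,
and the $M_c(w+\gamma)$, $\gamma\in C$. Such a twist is therefore holomorphic
for $\Re w>1/2$ away from the points $1-\alpha$.

Now fix $\alpha$. The same argument for $A'$ shows that the inner sums on the
right of
$$
\sum_{m=1}^\infty\frac{I_{A,C}(m)e(m/q)}{m^w}
=\sum_{c=1}^qZ_c(w+\alpha)\sum_{m=1}^\infty\frac{f(m)e(cm/q)}{m^w}
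$$
are regular at $1-\alpha$. So the pole is at most simple, and its residue is
the value at $1-\alpha$ of
\[
\frac1q\sum_{c=1}^q\sum_{m=1}^\infty\frac{f(m)e(cm/q)}{m^w}=F_q(w).\qedhere
\]
\end{proof}

Since $r_q(h)=\sum_{d\mid(q,h)}d\,\mu(q/d)$, we have for $\Re v<0$
$$
\chi(v)\sum_{h=1}^\infty\frac{r_q(h)}{h^{1-v}}
=\chi(v)\zeta(1-v)J_v(q)=\zeta(v)J_v(q).
$$
We use this with $v=w+z-s-1$, which has negative real part on and inside the
contours in \eqref{eq:C}. By Lemma~\ref{lem:res} and the residue theorem, the
$q$th term of \eqref{eq:C} is
\begin{equation}\label{eq:Cq}
\sum_{\alpha\in A}\sum_{\beta\in B}
\zeta(1-\alpha-\beta-s)\,J_{1-\alpha-\beta-s}(q)\,F_q(1-\alpha)\,G_q(1-\beta).
\end{equation}

\section{Proof of Theorem 1}

The summand in \eqref{eq:Cq} is the $q$th term of \eqref{eq:B} at $u=0$. So
\eqref{eq:main} follows once we know that $u=0$ may be substituted in
\eqref{eq:B}.

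\subsection{Convergence}
As $f$ is multiplicative, $F_q=F_1\Phi_q$, where
$$
\Phi_q(w)=\prod_{p^j\|q}\Bigg(
\frac{\prod_{\alpha'\in A'}(1-p^{-w-\alpha'})}
{\prod_{\gamma\in C}(1-p^{-w-\gamma})}
\sum_{l\ge j}\frac{f(p^l)}{p^{lw}}\Bigg).
$$
For $\Re w>3/4$ the factor at $p$ is holomorphic and bounded by
$Kp^{j(\theta-\Re w)}$, with $K$ independent of $p$, $j$ and $w$. Since
$\prod_{p\mid q}K\ll q^{1/4-\theta}$, we get $\Phi_q(w)\ll q^{1/4-\Re w}$.
Likewise $G_q=G_1\Psi_q$ with $\Psi_q(z)\ll q^{1/4-\Re z}$. Also
$|J_v(q)|\le\tau(q)(1+q^{\Re v})$, where $\tau$ is the divisor function. Hence,
with $v$ as in \eqref{eq:B} and $\kappa>0$ small, we have for $\Re u>-\kappa$
\begin{multline*}
J_v(q)\,\Phi_q(1-\alpha+u)\,\Psi_q(1-\beta+u)\\
\ll\tau(q)\big(q^{-3/2+\Re(\alpha+\beta)+2\kappa}+q^{-1/2-\Re s+\kappa}\big).
\end{multline*}
Both exponents are less than $-1$, so the sum of these terms over $q$ converges
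absolutely and uniformly. The remaining factor in \eqref{eq:B} is
$\zeta(v)F_1(1-\alpha+u)G_1(1-\beta+u)$, a ratio of zeta-functions which on GRH
is regular at $u=0$. Thus \eqref{eq:B} holds for $\Re u>-\kappa$, and in
particular at $u=0$. This proves \eqref{eq:main} in the initial range, and
therefore wherever either side can be continued.

\subsection{Continuation}\label{sec:cont}
The existence of the continuation is taken for granted in \cite{CK}. For
completeness we recall the standard argument, which goes back to Estermann
\cite{E}. By the first equality in Lemma~\ref{lem:id}, the left side of
\eqref{eq:B} is, for large $\Re u$,
$$
\zeta(v)\prod_p\sum_{j,l\ge0}
\frac{f(p^j)g(p^l)\,p^{v\min(j,l)}}{p^{j(1-\alpha+u)+l(1-\beta+u)}}.
$$
The term $(j,l)$ is a signed sum of at most $(1+j+l)^{O(1)}$ monomials of
degree $\max(j,l)$ in the quantities $p^{-L}$, where $L$ runs over
$$
1-\alpha+u+x,\qquad 1-\beta+u+y,\qquad 1+s+u+x+y
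$$
with $x\in A'+C$ and $y\in B'+D$. So the Euler factor is a fixed power series
in the $p^{-L}$, with integer coefficients and constant term $1$, convergent in
the unit polydisc.

For any $N$ we can remove its terms of degrees $1,\dots,N-1$, one degree at a
time, by multiplying by finitely many factors $(1-X)^{\pm1}$ with $X$ a
monomial. The Euler product is then a ratio of zeta-functions times a product
that converges locally uniformly where all $\Re L>1/N$. It is therefore
meromorphic in all the variables on the convex domain where all $\Re L>0$. This
domain contains every point at which $\Re u\ge0$, $\Re s\ge0$ and all shifts
have modulus less than $1/2$. This gives the last assertion of the theorem.
\qed

\section{The identity}

\begin{lemma}\label{lem:id}
If $(a_m)$ and $(b_n)$ are absolutely summable and $\Re v>1$, then
\begin{align*}
\sum_{k=1}^\infty\frac1{k^v}\sum_{m\mid k}a_m\sum_{n\mid k}b_n
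&=\zeta(v)\sum_{m,n\ge1}a_mb_n\frac{(m,n)^v}{(mn)^v}\\
&=\zeta(v)\sum_{q=1}^\infty J_v(q)
\sum_{\substack{m\ge1\\q\mid m}}\frac{a_m}{m^v}
\sum_{\substack{n\ge1\\q\mid n}}\frac{b_n}{n^v}.
\end{align*}
\end{lemma}

\begin{proof}
The common multiples of $m$ and $n$ are the multiples of $mn/(m,n)$, which
gives the first equality. M\"obius inversion gives
$(m,n)^v=\sum_{q\mid m,\,q\mid n}J_v(q)$, and hence the second. All the sums
converge absolutely, because
$\sum_{q\mid r}|J_v(q)|\le\zeta(\Re v)^2\,r^{\Re v}$.
\end{proof}

This lemma takes the place of the power series identity
\cite[Theorem 3]{CK}.

\begin{thebibliography}{BCH}

\bibitem[BCH]{BCH}
R. Balasubramanian, J. B. Conrey and D. R. Heath-Brown. Asymptotic mean square
of the product of the Riemann zeta-function and a Dirichlet polynomial.
J. Reine Angew. Math. 357 (1985), 161--181.

\bibitem[BC]{BC}
S. Baluyot and J. B. Conrey. Moments of zeta and correlations of divisor-sums:
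stratification and Vandermonde integrals. arXiv:2206.04821.

\bibitem[CFZ]{CFZ}
J. B. Conrey, D. W. Farmer and M. R. Zirnbauer. Autocorrelation of ratios of
$L$-functions. Commun. Number Theory Phys. 2 (2008), 593--636.

\bibitem[CK]{CK}
J. B. Conrey and J. P. Keating. Averages of ratios of the Riemann zeta-function
and correlations of divisor sums. Nonlinearity 30 (2017), R67;
arXiv:1611.09198. (Statements and numbering are quoted from the arXiv version.)

\bibitem[CK3]{CK3}
J. B. Conrey and J. P. Keating. Moments of zeta and correlations of
divisor-sums: III. Indag. Math. 26 (2015), 736--747.

\bibitem[CK5]{CK5}
J. B. Conrey and J. P. Keating. Moments of zeta and correlations of
divisor-sums: V. Proc. London Math. Soc. (3) 118 (2019), 729--752.

\bibitem[CKp]{CKp}
J. B. Conrey and J. P. Keating. Pair correlation and twin primes revisited.
Proc. R. Soc. A 472 (2016), 20160548.

\bibitem[DFI]{DFI}
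W. Duke, J. B. Friedlander and H. Iwaniec. A quadratic divisor problem.
Invent. Math. 115 (1994), 209--217.

\bibitem[E]{E}
T. Estermann. On certain functions represented by Dirichlet series.
Proc. London Math. Soc. (2) 27 (1928), 435--448.

\bibitem[HN]{HN}
A. Hamieh and N. Ng. Mean values of long Dirichlet polynomials with higher
divisor coefficients. Adv. Math. 410 (2022); arXiv:2105.03525.

\bibitem[S]{S}
A. Selberg. On an elementary method in the theory of primes.
Norske Vid. Selsk. Forh., Trondhjem 19 (1947), 64--67.

\bibitem[W]{W}
A. Wintner. Eratosthenian Averages. Waverly Press, Baltimore, 1943.

\bibitem[Y]{Y}
T. Ye. The ratios conjecture for the Riemann zeta function. arXiv:2612.38276.

\end{thebibliography}
\end{document}
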